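\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\Index}{\textup{Index}}
\newcommand{\harm}{\mathcal{H}^1}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}
  {\endinnerthm}

\title{Minimal surfaces of index one in $S^2\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the closed two-sided immersed minimal surfaces of Morse index one in $S^2\times S^1(r)$ for every radius $r>0$.
They are explicit coverings of the totally geodesic torus.
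We also prove that a closed two-sided minimal surface of genus $g\geq 1$ has index at least $\frac{2g+1}{4}$, whatever the radius.
\end{abstract}

\maketitle

\section{Introduction}

The Morse index of a closed minimal surface counts the independent directions in which its area decreases to second order.
Surfaces of index one are the mountain pass points of the area functional, and they arise from min-max constructions with one parameter (see \cite{marques-neves}).
Complete lists of such surfaces are known in few ambient spaces, even among the homogeneous ones.

In \cite{simons} Simons shows that the equators are the only closed minimal surfaces of index one in $S^3$.
In $\real^3$ the complete orientable examples are the catenoid and Enneper's surface, by L\'opez-Ros \cite{lopez-ros}.
The two-sided examples in $\real P^3$ were determined by Ritor\'e-Ros \cite{ritore-ros}, and do Carmo-Ritor\'e-Ros \cite{docarmo-ritore-ros} extended this to all dimensions.
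For flat and spherical space forms there are partial results of Ritor\'e \cite{ritore}, Ros \cite{ros} and Viana \cite{viana}.

We consider the product $S^2\times S^1(r)$ of the unit sphere with a circle of radius $r$.
This family of spaces contains closed embedded minimal surfaces of arbitrarily large genus, see Manzano-Plehnert-Torralbo \cite{manzano-plehnert-torralbo}.
In \cite{torralbo-urbano} Torralbo-Urbano prove that the slices $S^2\times\{t\}$ are its only closed stable minimal surfaces.
The next simplest example is the \emph{vertical torus} $C\times S^1(r)$ over a great circle $C$, which has index one exactly when $r\leq 1$.

In \cite[Theorem 4]{urbano} Urbano treats the radii $r\geq1$.
He shows that a closed orientable minimal surface of genus $g$ has index at least $\frac{2g-1}{5}$ and he determines those of index one.
In particular there are none if $r>1$.
To our knowledge the problem has remained open for $r<1$, where surfaces of index one always exist.

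We solve it for all radii.
Write the vertical torus as $\real^2/(2\pi\integer\times2\pi r\integer)$.
For integers $d\geq1$ and $0\leq j\leq \frac d2$, let $\Sigma_{d,j}$ be its covering of degree $d$ given by the lattice
\[\Gamma_{d,j}=\{(2\pi m,2\pi r n):\ m,n\in\integer,\ jm+n\equiv 0 \bmod d\}.\]

\begin{maintheorem}{\ref{classification}}
Let $r>0$ and let $\Sigma$ be a closed connected two-sided immersed minimal surface in $S^2\times S^1(r)$.
Then $\Index(\Sigma)=1$ if and only if $\Sigma$ is congruent to some $\Sigma_{d,j}$ with
\[r^2(d^2-j^2)\leq 1.\]
In particular, an embedded $\Sigma$ has index one if and only if it is a vertical torus and $r\leq1$.
\end{maintheorem}

Surfaces of genus at least two are ruled out by the following estimate, which improves Urbano's and has no restriction on the radius.

\begin{maintheorem}{\ref{index estimate}}
Let $\Sigma$ be a closed connected two-sided immersed minimal surface of genus $g\geq1$ in $S^2\times S^1(r)$.
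Then
\[\Index(\Sigma)\geq\frac{2g+1}{4}.\]
\end{maintheorem}

Tori need a separate argument:

\begin{maintheorem}{\ref{tori}}
An immersed minimal torus in $S^2\times S^1(r)$ that is not totally geodesic has index at least two.
\end{maintheorem}

The use of coordinates of harmonic vector fields as test functions is due to Ros \cite{ros}.
It was carried over to curved spaces by Savo \cite{savo}, Urbano \cite{urbano} and Ambrozio-Carlotto-Sharp \cite{ambrozio-carlotto-sharp}, who take the coordinates in a Euclidean space containing the ambient manifold.
Linear bounds between genus and index are now known in every closed $3$-manifold of positive scalar curvature, by Caniato \cite{caniato}, but a classification depends on the precise constants.

Embedding $S^1(r)$ in the plane adds a term of size $r^{-2}$ to the second variation.
We avoid it by embedding only the tangent bundle, in a trivial bundle of rank four.
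Harmonic vector fields then give $2g-1$ negative directions among $\real^4$-valued functions, whereas five are needed to exclude index one.
We show that the unit normal and the position vector of $S^2$ can be added to them, and that the resulting quadratic form is minus a sum of squares.
Test functions built from the position and the normal appear in \cite{simons,docarmo-ritore-ros}, and Carlotto \cite{carlotto} has recently improved Savo's estimate in $S^3$ by a different enlargement of the space of harmonic fields.

On a torus this count falls short by two.
The Killing fields of $S^2\times S^1(r)$ define a harmonic map from $\Sigma$ to $S^3$, and we take its derivatives along the two translations of the torus.
Such derivatives are well known as Jacobi fields of the energy in the theory of harmonic tori (see \cite{hitchin}).
We prove that they are orthogonal, for the second variation of area, to all the previous test functions.
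This reduces the problem to an ordinary differential equation.

Section $2$ fixes the notation and the structure equations.
Section $3$ contains the computation of the second variation and the proofs of Theorems \ref{index estimate} and \ref{tori}.
In section $4$ we deduce the classification, together with its analogue for free boundary minimal surfaces in $S^2\times[0,\ell]$.

\section{Preliminaries}

Let $M=S^2\times S^1(r)$, where $S^2\subset\real^3$ is the unit sphere and $S^1(r)=\real/2\pi r\integer$.
Write $\real^4=\real^3\times\real$ and put
\[E=(0,0,0,1),\qquad X(p,t)=(p,0).\]
We identify $\partial_t$ with $E$, so that $T_{(p,t)}M$ is the hyperplane $X(p,t)^\perp\subset\real^4$.
Vector fields on $M$ thus become $\real^4$-valued functions.
If $D$ is the ordinary derivative of such functions and $\overline\nabla$ is the Levi-Civita connection of $M$, then
\begin{equation}\label{ambient}
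D_YX=Y-\langle Y,E\rangle E,\qquad
D_YZ=\overline\nabla_YZ-\big(\langle Y,Z\rangle-\langle Y,E\rangle\langle Z,E\rangle\big)X.
\end{equation}
The radius does not appear in these formulas.

Unless stated otherwise, $\Sigma$ is a closed connected two-sided immersed minimal surface in $M$, with unit normal $N$.
Since $M$ is orientable, so is $\Sigma$.
We denote by $g$ its genus, by $\nabla$ its connection, by $K$ its Gauss curvature and by $S=-\overline\nabla N$ its shape operator.
As $S$ is symmetric and trace-free, $|SY|^2=\frac12|S|^2|Y|^2$ for every tangent vector $Y$.

Along $\Sigma$ we decompose
\[E=T+\nu N,\qquad |T|^2=1-\nu^2,\]
with $T$ tangent to $\Sigma$.
The fact that $E$ is parallel, the Gauss equation and the traced Codazzi equation give (see \cite{daniel})
\begin{equation}\label{structure}
\nabla_YT=\nu SY,\qquad \nabla\nu=-ST,\qquad K=\nu^2-\tfrac12|S|^2,\qquad \diver S=\nu T.
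\end{equation}
For $Y$ and $\xi$ tangent to $\Sigma$, the formulas \eqref{ambient} become
\begin{equation}\label{frame}
\begin{aligned}
D_YX&=Y-\langle Y,T\rangle E,\\
D_YN&=-SY+\nu\langle Y,T\rangle X,\\
D_Y\xi&=\nabla_Y\xi+\langle Y,S\xi\rangle N-\big\langle Y,\xi-\langle\xi,T\rangle T\big\rangle X.
\end{aligned}
\end{equation}

Let $\times$ be the cross product of $TM$ for a fixed orientation, and let $\star\xi=N\times\xi$ be the rotation by a right angle in $T\Sigma$.
A tangent field $\xi$ is harmonic if $\diver\xi=\diver{\star\xi}=0$.
Equivalently, $\omega_\xi=\xi^\flat+i(\star\xi)^\flat$ is a holomorphic $1$-form.
The space $\harm(\Sigma)$ of harmonic fields has dimension $2g$ and is invariant under $\star$.
By Bochner's formula its elements satisfy
\begin{equation}\label{bochner}
\int_\Sigma|\nabla\xi|^2\ dV_\Sigma=-\int_\Sigma K|\xi|^2\ dV_\Sigma.
\end{equation}
By \eqref{structure} the endomorphism $\nabla T$ is symmetric and trace-free, so $T\in\harm(\Sigma)$.
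If $T\equiv0$ then $\Sigma$ covers a slice and is therefore a slice.
Hence $\Sigma$ is a slice when $g=0$, and $T\not\equiv0$ when $g\geq1$.

Since $\operatorname{Ric}_M(N,N)=1-\nu^2$, the Jacobi operator and the second variation of area are
\[L=\Delta+|S|^2+|T|^2,\qquad Q(u,u')=-\int_\Sigma uLu'\ dV_\Sigma,\]
where $\Delta=\diver\nabla$.
The index of $\Sigma$ is the largest dimension of a space of functions on which $Q$ is negative definite.
It equals the number of negative eigenvalues of $-L$, counted with multiplicity.

For maps $V,W:\Sigma\to\real^4$ we let $L$ act on each coordinate and we set
\[Q(V,W)=\sum_{i=1}^4Q(V_i,W_i)=-\int_\Sigma\langle V,LW\rangle\ dV_\Sigma.\]
Let $k=\Index(\Sigma)$ and let $\phi_1,\dots,\phi_k$ be a basis of eigenfunctions for the negative eigenvalues of $-L$.
We call $V$ \emph{balanced} if $\int_\Sigma\phi_lV\,dV_\Sigma=0$ for $l=1,\dots,k$.
These are $4k$ linear conditions.
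Expanding each coordinate in eigenfunctions shows that
\begin{equation}\label{balanced}
V\text{ balanced}\quad\Longrightarrow\quad Q(V,V)\geq0,\ \text{with equality only if }LV=0.
\end{equation}

\section{Main results}

We begin by applying the Jacobi operator to $X$, to $N$ and to the map
\[G=\star T+\nu E.\]

\begin{lemma}\label{jacobi}
The maps $X,N,G:\Sigma\to\real^4$ satisfy
\[LX=-2KX,\qquad LN=|T|^2(N-\nu E)-2\langle ST,T\rangle X,\qquad LG=0.\]
Moreover,
\begin{equation}\label{products}
|G|=1,\qquad \langle G,X\rangle=0,\qquad\langle G,N\rangle=\nu^2,\qquad\langle G,T\rangle=\nu(1-\nu^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\{e_1,e_2\}$ be a local orthonormal frame with $\nabla e_i=0$ at the point under consideration.
From \eqref{frame}, minimality and $\diver T=0$ we get
\[\Delta X=\sum_{i=1}^2D_{e_i}\big(e_i-\langle e_i,T\rangle E\big)=-(2-|T|^2)X.\]
Hence $LX=(|S|^2-2\nu^2)X=-2KX$.
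In the same way,
\begin{align*}
\Delta N&=\sum_{i=1}^2D_{e_i}\big(-Se_i+\nu\langle e_i,T\rangle X\big)\\
&=-\diver S-|S|^2N-\langle ST,T\rangle X+\diver(\nu T)X+\nu\big(T-|T|^2E\big).
\end{align*}
By \eqref{structure} we have $\diver S=\nu T$ and $\diver(\nu T)=-\langle ST,T\rangle$, so
\[\Delta N=-|S|^2N-2\langle ST,T\rangle X-\nu|T|^2E.\]
This gives the formula for $LN$.

The vector $\star T$ has length $|T|$ and is orthogonal to $T$, $N$ and $X$, hence also to $E$.
This proves \eqref{products}.
It also shows that $\langle G,E\rangle=\langle N,E\rangle$.
For $a\in\real^3\times\{0\}$, with projection $a^\top$ to $TS^2$, we have
\[\langle G,a\rangle=\langle N\times E,a^\top\rangle=\langle N,E\times a^\top\rangle.\]
The field $E\times a^\top$ generates the rotations of $S^2$ about $a$.
Thus every coordinate of $G$ is the normal component of a Killing field of $M$, and $LG=0$.
\end{proof}

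The next proposition computes the second variation on the span of $N$, $X$ and the harmonic fields.

\begin{proposition}\label{calculation}
Let $\xi\in\harm(\Sigma)$, $a,b\in\real$ and $V=\xi+aN+bX$.
Then
\begin{equation}\label{squares}
Q(V,V)=-\int_\Sigma\Big(\langle\xi,T\rangle^2+\big(a|T|^2-\nu\langle\xi,T\rangle\big)^2\Big)\ dV_\Sigma-8\pi(g-1)b^2.
\end{equation}
\end{proposition}

\begin{proof}
Write $\tau=\langle\xi,T\rangle$.
The three terms in the last line of \eqref{frame} are mutually orthogonal, so
\[|D\xi|^2=|\nabla\xi|^2+\tfrac12|S|^2|\xi|^2+|\xi-\tau T|^2.\]
By \eqref{bochner} and the Gauss equation, $|\nabla\xi|^2$ has the same integral as $(\frac12|S|^2-\nu^2)|\xi|^2$.
Subtracting the potential term $(|S|^2+1-\nu^2)|\xi|^2$ we obtain
\[Q(\xi,\xi)=\int_\Sigma\big(|\xi-\tau T|^2-|\xi|^2\big)\ dV_\Sigma=-\int_\Sigma(1+\nu^2)\tau^2\ dV_\Sigma.\]
The formula for $LN$ in Lemma \ref{jacobi} gives
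\[Q(N,N)=-\int_\Sigma|T|^4\ dV_\Sigma,\qquad Q(\xi,N)=\int_\Sigma\nu\tau|T|^2\ dV_\Sigma.\]
Since $LX=-2KX$ is pointwise orthogonal to $\xi$ and $N$, we have $Q(\xi,X)=Q(N,X)=0$.
Finally, by the Gauss-Bonnet theorem,
\[Q(X,X)=2\int_\Sigma K\ dV_\Sigma=-8\pi(g-1).\]
Expanding $Q(V,V)$ yields \eqref{squares}.
\end{proof}

We can now count dimensions as in \cite{ros,ambrozio-carlotto-sharp}.

\begin{theorem}\label{index estimate}
Let $\Sigma$ be a closed connected two-sided immersed minimal surface of genus $g\geq1$ in $S^2\times S^1(r)$.
Then
\[\Index(\Sigma)\geq\frac{2g+1}{4}.\]
\end{theorem}

\begin{proof}
Recall that $T\not\equiv0$.
Then $Q(N,N)<0$, so $\Index(\Sigma)\geq1$, which is enough when $g=1$.

Suppose $g\geq2$.
If $\xi\in\harm(\Sigma)$ satisfies $\langle\xi,T\rangle\equiv0$, then the meromorphic function $\omega_\xi/\omega_T$ is purely imaginary away from the zeros of $T$.
It is therefore constant, and $\xi$ is a multiple of $\star T$.
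Choose a complement $\mathcal H'$ of the line spanned by $\star T$ in $\harm(\Sigma)$.
By Proposition \ref{calculation}, the map $V=\xi+aN+bX$ satisfies $Q(V,V)\leq0$ for every $(\xi,a,b)\in\mathcal H'\times\real^2$.
Equality forces $b=0$, $\langle\xi,T\rangle\equiv0$ and $a|T|^2\equiv0$, that is, $(\xi,a,b)=0$.

By \eqref{balanced}, no non-zero element of $\mathcal H'\times\real^2$ gives a balanced map.
This space has dimension $2g+1$, and being balanced imposes $4\,\Index(\Sigma)$ linear conditions.
Hence $2g+1\leq4\,\Index(\Sigma)$.
\end{proof}

\begin{remark}
Suppose that $\Sigma$ is one-sided and that its two-sided double cover has genus $\tilde g$.
Normal variations of $\Sigma$ are odd functions on the cover.
The harmonic fields with odd coordinates form a space of dimension $\tilde g$ that contains $\star T$.
The map $N$ is odd, but $X$ is not.
The proof above with $b=0$ then gives $\Index(\Sigma)\geq\frac{\tilde g}{4}$.
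We do not classify the one-sided surfaces of index one.
\end{remark}

For the rest of this section $\Sigma$ is a torus.
The holomorphic form $\omega_T$ then has no zeros, so there is a smooth function $\alpha:\Sigma\to(-\frac\pi2,\frac\pi2)$ with
\[\nu=\sin\alpha,\qquad|T|=\cos\alpha.\]
The metric $|\omega_T|^2$ is flat and equals $\cos^2\alpha$ times the induced metric.
This is the usual flat metric on a minimal surface in $S^2\times\real$ (see \cite{hauswirth-saearp-toubiana}), and Ritor\'e-Ros \cite{ritore-ros} use its analogue to study stable tori in space forms.
With it we identify $\Sigma$ with a quotient $\real^2/\Gamma$ of the Euclidean plane.
We denote by $\nabla_0$, $\Delta_0$ and $dV_0$ the Euclidean gradient, Laplacian and area element.
For $v\in\real^2$ we denote by $\partial_v$ the corresponding directional derivative.

Put $w=|\nabla_0\alpha|^2$, where the norm is Euclidean.
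From $\nabla\nu=-ST$ we get $|\nabla\alpha|^2=\frac12|S|^2$, that is,
\begin{equation}\label{norm}
|S|^2=2w\cos^2\alpha.
\end{equation}
It follows that $L=(\cos^2\alpha) L_0$, where
\[L_0=\Delta_0+1+2w,\qquad Q(u,u')=-\int_\Sigma uL_0u'\ dV_0.\]
The function $\nu=\langle G,E\rangle$ satisfies $L_0\nu=0$.
In terms of $\alpha$ this reads
\begin{equation}\label{alpha}
\Delta_0\alpha=-(1+w)\tan\alpha.
\end{equation}

The following identity is what allows us to enlarge the space of test functions.

\begin{lemma}\label{orthogonality}
For every $v\in\real^2$ and every smooth function $F$ on $(-\frac\pi2,\frac\pi2)$,
\[\int_\Sigma F(\alpha)\,\partial_vw\ dV_0=0.\]
\end{lemma}

\begin{proof}
Let $f$ be a solution on $(-\frac\pi2,\frac\pi2)$ of the linear equation
\[\tfrac12f'(s)-f(s)\tan s=F'(s).\]
Integrating by parts twice we find
\begin{align*}
\int_\Sigma f(\alpha)\,\partial_v\alpha\,\Delta_0\alpha\ dV_0
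&=-\int_\Sigma\Big(f'(\alpha)\,w\,\partial_v\alpha+\tfrac12f(\alpha)\,\partial_vw\Big)\ dV_0\\
&=-\tfrac12\int_\Sigma f'(\alpha)\,w\,\partial_v\alpha\ dV_0.
\end{align*}
On the other hand, $f(\alpha)\tan\alpha\,\partial_v\alpha$ is the derivative along $v$ of a function of $\alpha$, so it has zero integral.
Thus \eqref{alpha} gives
\[\int_\Sigma f(\alpha)\,\partial_v\alpha\,\Delta_0\alpha\ dV_0=-\int_\Sigma f(\alpha)\tan\alpha\ w\,\partial_v\alpha\ dV_0.\]
Comparing the two expressions we get $\int_\Sigma w\,\partial_v\big(F(\alpha)\big)\,dV_0=0$.
One more integration by parts proves the lemma.
\end{proof}

\begin{proposition}\label{calculation torus}
Let $a,b,c\in\real$, $v\in\real^2$ and $V=cT+aN+bX+\partial_vG$.
Then
\[Q(V,V)=-\int_\Sigma\big(c^2+(a-c\nu)^2\big)|T|^4\ dV_\Sigma.\]
\end{proposition}

\begin{proof}
Differentiating the equation $L_0G=0$ we obtain
\begin{equation}\label{derivative}
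L_0(\partial_vG)=-2(\partial_vw)\,G.
\end{equation}
Hence, for every smooth $W:\Sigma\to\real^4$,
\[Q(W,\partial_vG)=2\int_\Sigma\langle G,W\rangle\,\partial_vw\ dV_0.\]
This vanishes for $W=\partial_vG$ because $|G|=1$.
For $W=cT+aN+bX$ the product $\langle G,W\rangle$ is a smooth function of $\alpha$ by \eqref{products}, so the integral vanishes by Lemma \ref{orthogonality}.
Therefore $Q(V,V)=Q(W,W)$ for this last choice of $W$.
We conclude by Proposition \ref{calculation} with $\xi=cT$ and $g=1$.
\end{proof}

Next we treat the tori on which $L_0$ is invariant under a one-parameter group of translations.

\begin{lemma}\label{invariant}
Suppose that $\alpha\not\equiv0$ and that $\partial_vw\equiv0$ for some non-zero $v\in\real^2$.
Then $\Index(\Sigma)\geq2$.
\end{lemma}

\begin{proof}
Lift $\alpha$ to $\real^2$ and let $p$ be a point where it attains its maximum.
Then $w(p)=0$, so $w$ vanishes on the whole line $p+\real v$.
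On this line $\nabla_0\alpha=0$ and $\alpha=\alpha(p)$.
Hence, for each $s\in\real$, the solutions $\alpha$ and $\alpha(\,\cdot+sv)$ of \eqref{alpha} have the same Cauchy data along the line.
The equation determines all higher derivatives along the line from these data.
By elliptic regularity both solutions are real analytic, so they coincide.

Thus $\alpha$ depends only on the Euclidean coordinate orthogonal to $v$.
Denote the derivative in that direction by a prime.
Equation \eqref{alpha} becomes $\alpha''=-(1+\alpha'^2)\tan\alpha$, which implies that
\[m=\frac{1+\alpha'^2}{\cos^2\alpha}\]
is constant.
Since $\alpha\not\equiv0$, we have $m>1$.
We may now write
\[\alpha''=-m\sin\alpha\cos\alpha,\qquad 1+2w=2m\cos^2\alpha-1=m\cos2\alpha+m-1.\]
The first equation gives $\alpha'''=-m(\cos2\alpha)\,\alpha'$, and then the second one gives
\[L_0\alpha'=(m-1)\alpha'.\]
The function $\alpha'$ is well defined on $\Sigma$.
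It is not identically zero, because the only constant solution of \eqref{alpha} is $0$.
It changes sign, because $\int_\Sigma\alpha'\,dV_0=0$.
So $1-m$ is a negative eigenvalue of $-L_0$ which is not the lowest one.
Hence $Q$ is negative definite on a space of dimension two.
\end{proof}

\begin{theorem}\label{tori}
An immersed minimal torus in $S^2\times S^1(r)$ that is not totally geodesic has index at least two.
\end{theorem}

\begin{proof}
Let $\Sigma$ be such a torus.
It is two-sided since $M$ is orientable, and $\alpha\not\equiv0$ by \eqref{norm}.
Suppose that $\Index(\Sigma)\leq1$.
Being balanced then imposes at most four linear conditions.
So there is a non-zero $(a,b,c,v)\in\real^3\times\real^2$ such that $V=cT+aN+bX+\partial_vG$ is balanced.

By Proposition \ref{calculation torus} and \eqref{balanced} we have $Q(V,V)=0$ and $LV=0$.
The first equality gives $a=c=0$.
By Lemma \ref{jacobi} and \eqref{derivative}, the second one becomes
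\[bK\,X+(\cos^2\alpha)(\partial_vw)\,G=0.\]
Since $X$ and $G$ are orthonormal at every point, $bK\equiv0$ and $\partial_vw\equiv0$.

If $b\neq0$ then $K\equiv0$, which by the Gauss equation and \eqref{norm} means that $\sin^2\alpha=w\cos^2\alpha$.
Then $\alpha$ vanishes at its maximum and at its minimum, contradicting $\alpha\not\equiv0$.
So $b=0$ and $v\neq0$.
Lemma \ref{invariant} now gives $\Index(\Sigma)\geq2$, a contradiction.
\end{proof}

\section{Applications}

We now combine the two theorems of the previous section to list the surfaces of index one.
We will use the following observation, valid with or without boundary.
If $\nu\equiv0$ on a connected minimal surface, then $|T|=1$ and $ST=0$, so $S=0$.
By \eqref{frame}, $N$ is a constant vector of $\real^3\times\{0\}$.
As $\langle X,N\rangle=0$, the surface lies over a great circle $C$ of $S^2$.

\subsection*{Closed minimal surfaces in $S^2\times S^1(r)$.}
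\hfill

Recall from the introduction the coverings $\Sigma_{d,j}=\real^2/\Gamma_{d,j}$ of the vertical torus, where $d\geq1$ and $0\leq j\leq\frac d2$.

\begin{theorem}\label{classification}
Let $r>0$ and let $\Sigma$ be a closed connected two-sided immersed minimal surface in $S^2\times S^1(r)$.
Then $\Index(\Sigma)=1$ if and only if $\Sigma$ is congruent to some $\Sigma_{d,j}$ with
\[r^2(d^2-j^2)\leq 1.\]
In particular, an embedded $\Sigma$ has index one if and only if it is a vertical torus and $r\leq1$.
\end{theorem}

\begin{proof}
Suppose that $\Index(\Sigma)=1$.
A surface of genus zero is a slice, on which $L=\Delta$ and the index is zero.
Theorem \ref{index estimate} excludes $g\geq2$.
So $\Sigma$ is a torus, and it is totally geodesic by Theorem \ref{tori}.
Then $K=\nu^2$, and the Gauss-Bonnet theorem gives $\nu\equiv0$.
By the observation above, $\Sigma$ covers a vertical torus.

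It remains to decide which coverings have index one.
Let $\Sigma=\real^2/\Gamma$, where $\Gamma$ has finite index in $2\pi\integer\times2\pi r\integer$.
Here $L=\Delta+1$, so the index is the number of vectors of length less than $1$ in the dual lattice
\[\Gamma^*=\{\kappa\in\real^2:\ \langle \kappa,\gamma\rangle\in2\pi\integer\ \text{for all}\ \gamma\in\Gamma\}.\]
Thus the index is one if and only if every non-zero vector of $\Gamma^*$ has length at least $1$.

The lattice $\Gamma^*$ contains $\integer\times\frac1r\integer$ with finite index.
If $\Sigma$ has index one, then $(1,0)$ is primitive in $\Gamma^*$.
So $\Gamma^*$ is generated by $(1,0)$ and a vector $(\theta,\frac1{dr})$, where $d$ is a positive integer and $|\theta|\leq\frac12$.
Since $(0,\frac1r)\in\Gamma^*$, we have $\theta=\frac jd$ for some integer $j$.
After a reflection of $S^2$ we may assume $j\geq0$.
This says that $\Gamma=\Gamma_{d,j}$.

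Finally, the vectors of $\Gamma_{d,j}^*$ are $(l+\frac{nj}{d},\frac n{dr})$ with $l,n\in\integer$.
Those with $n=0$ and $l\neq0$ have length at least $1$.
The shortest one with $|n|=1$ has squared length $\frac{j^2}{d^2}+\frac1{d^2r^2}$, which is at least $1$ if and only if $r^2(d^2-j^2)\leq1$.
When this holds we have $\frac1{d^2r^2}\geq\frac34$, so the vectors with $|n|\geq2$ have squared length at least $3$.
The last statement of the theorem is the case $d=1$.
\end{proof}

For $d\geq2$ we have $d^2-j^2\geq3$, with equality when $(d,j)=(2,1)$.
This gives the exact range of radii in which index one implies embeddedness.

\begin{corollary}
There is a closed connected two-sided minimal surface of index one in $S^2\times S^1(r)$ that is not embedded if and only if $r\leq\frac1{\sqrt3}$.
\end{corollary}

\subsection*{Free boundary minimal surfaces in $S^2\times[0,\ell]$.}
\hfill

Let $\Sigma$ now be a compact minimal surface in $S^2\times[0,\ell]$ with non-empty boundary, which meets $S^2\times\{0,\ell\}$ orthogonally along $\partial\Sigma$.
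The slices are totally geodesic, so the second variation has no boundary term.
The index of $\Sigma$ is therefore the number of negative Neumann eigenvalues of $-L$.

\begin{theorem}\label{free boundary}
Let $\Sigma$ be a compact connected two-sided immersed free boundary minimal surface in $S^2\times[0,\ell]$, of genus $g$ and with $q\geq1$ boundary components.
Then
\[\Index(\Sigma)\geq\frac{4g+2q+3}{8}.\]
Moreover, $\Index(\Sigma)=1$ if and only if $\ell\leq\pi$ and $\Sigma$ is an annulus $C\times[0,\ell]$ over a great circle.
\end{theorem}

\begin{proof}
Suppose first that $\nu\equiv0$.
Then $\Sigma$ is a covering of some degree $d$ of an annulus $C\times[0,\ell]$, so $g=0$ and $q=2$.
The Neumann eigenvalues of $-L$ are $\frac{m^2}{d^2}+\frac{n^2\pi^2}{\ell^2}-1$, with $m,n\in\integer$ and $n\geq0$.
The index is at least one, with equality if and only if $d=1$ and $\ell\leq\pi$.
Both statements follow in this case.

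Suppose now that $\nu\not\equiv0$.
Let $k=\Index(\Sigma)$ and let $k_D$ be the number of negative Dirichlet eigenvalues of $-L$.
We claim that $k_D\leq k-1$.
The Jacobi function $\nu$ vanishes on $\partial\Sigma$, so the Dirichlet eigenfunctions with non-positive eigenvalue span a space of dimension at least $k_D+1$.
If $k\leq k_D$, this space contains a function $u\neq0$ orthogonal to all Neumann eigenfunctions with negative eigenvalue.
The second variation of $u$ is then both non-positive and non-negative, so $u$ is a Neumann eigenfunction with eigenvalue zero.
As $u$ also vanishes on $\partial\Sigma$, this contradicts unique continuation and proves the claim.

By Schwarz reflection, the double of $\Sigma$ is a closed two-sided immersed minimal surface $\hat\Sigma$ in $S^2\times S^1(\frac\ell\pi)$.
Its genus is $2g+q-1$, which is positive because $\hat\Sigma$ is not a slice.
Splitting functions on $\hat\Sigma$ into even and odd parts gives $\Index(\hat\Sigma)=k+k_D$.
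By the claim and Theorem \ref{index estimate},
\[2k-1\geq\Index(\hat\Sigma)\geq\frac{2(2g+q-1)+1}{4},\]
which is the stated estimate.
If $k=1$, then $\hat\Sigma$ has index one, and Theorem \ref{classification} gives $\nu\equiv0$, contrary to our assumption.
\end{proof}

\end{document}
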